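\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}

\title{Dynamically Stable 2D Skyrmions of Arbitrary Charge in an Antiferromagnetic Spinor Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a small conserved magnetization stabilizes two-dimensional Skyrmions in the polar phase of an antiferromagnetic spin-1 condensate for all time. For every nonzero topological charge and a sufficiently weak quadratic Zeeman shift, the full spin-1 Gross-Pitaevskii equation has precessing Skyrmion solutions that locally minimize the energy at fixed magnetization. They are nonlinearly stable against small perturbations of any symmetry, including those that leave the polar phase. In a uniform gas no stationary Skyrmion exists without magnetization. The stability extends to a wide harmonic trap that is slightly stiffer for the $m=\pm1$ atoms.
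\end{abstract}

\maketitle

A two-dimensional (2D) Skyrmion is a localized texture whose order parameter wraps a sphere an integer number of times~\cite{BP}. The polar phase of a spin-1 Bose-Einstein condensate (BEC)~\cite{Ho} supports such textures, and Choi, Kwon, and Shin imprinted one of unit charge on a sodium gas~\cite{Choi}. It kept its shape for a few tens of ms, then deformed, and was gone after about 300~ms. Topology did not save it, because a condensate can leave the polar phase locally.

Whether a polar Skyrmion can last indefinitely is therefore a question about the full three-component field. Earlier theory found 2D Skyrmions to be energetically unstable~\cite{Zhai}. Simulations after the experiment showed long-lived ring textures in the absence of damping~\cite{Huang}, mixing with the ferromagnetic phase~\cite{Xu}, and, with damping and a quadratic Zeeman shift, decay into half-quantum vortices on the observed time scale~\cite{Ollikainen}. Other spin-1 textures have been stabilized numerically by rotation and spin-orbit coupling~\cite{rotation}. Stabilization by a conserved charge is also an old idea. It underlies precessing solitons in magnets~\cite{Kosevich}, the Q-lumps of the $O(3)$ sigma model, which need topological charge at least two~\cite{Leese}, and numerically stable 3D Skyrmions in binary BECs~\cite{binary}. In the first two cases, however, the field is confined to a sphere, which excludes the observed decay channel by assumption. We know of no stability proof for a 2D polar Skyrmion in the spin-1 Gross-Pitaevskii (GP) equation.

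In this Letter, we give such a proof for every nonzero charge, including the unit charge of Ref.~\cite{Choi}. The stabilizing ingredient is a small population imbalance between the $m=\pm1$ components. An exact rearrangement of the energy shows that magnons bind to the texture. We then show that the bound state is surrounded by an energy barrier in the space of all spinor fields. No rotation, spin-orbit coupling, or symmetry ansatz is used.

We write the order parameter in Cartesian form, $\psi=(\psi_x,\psi_y,\psi_z)$, with $\psi_{\pm1}=(\mp\psi_x+i\psi_y)/\sqrt2$ and $\psi_0=\psi_z$. Let $\psi_\perp=(\psi_x,\psi_y,0)$, $\rho=|\psi|^2$, and $F=-i\psi^*\times\psi$. A polar state has $\rho=1$ and $F=0$. It can be written as $e^{i\vartheta}d$ with a real unit vector $d$, and its charge is
\begin{equation}
\mathcal Q(d)=\frac1{4\pi}\int d\cdot(\partial_xd\times\partial_yd).
\end{equation}
Integrals are over the plane. We will use
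\begin{equation}
D=\frac12\int|\nabla\psi|^2,\quad I=\int|\psi_\perp|^2,\quad J=\int|\psi_\perp|^4,
\end{equation}
the seminorm $\|\psi\|^2=2D+I$, and Ladyzhenskaya's inequality $J\le2ID$. If $\|d\|<\infty$, the sign of $d$ can be chosen so that $d-\hat z\in H^1$, and $\mathcal Q$ is then an integer~\cite{maps}. We always make this choice.

Consider first a uniform gas with areal density $n$, atomic mass $m_a$, couplings $c_0,c_2>0$, and quadratic Zeeman shift $q>0$. Set
\begin{equation}
g=\frac{c_2}{c_0},\quad\kappa=1+g,\quad\epsilon^2=\frac{q}{q+2c_2n}.
\end{equation}
We measure density in units of $n$, length in units of $\hbar/(\epsilon^2\sqrt{2\kappa m_ac_2n})$, and energy in units of $\hbar^2n/m_a$. The grand-canonical GP energy~\cite{Ho} is then $E=D+\int U$, where
\begin{equation}
\kappa\epsilon^4U=\frac{(\rho-1)^2}{4g}+\frac{|F|^2}{4}+\frac{\epsilon^2|\psi_\perp|^2}{1-\epsilon^2}.
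\label{U}
\end{equation}
The GP equation $i\partial_t\psi=\delta E/\delta\psi^*$ conserves $E$ and the magnetization $M=\int F_z$~\cite{flow}, so a uniform linear Zeeman term can be dropped. It also conserves
\begin{equation}
\mathcal A=\frac{M}{2\epsilon},\qquad G=E-\omega M,
\end{equation}
where $\omega=1/[\kappa\epsilon^3(1-\epsilon^2)]$ is the magnon gap $\sqrt{q(q+2c_2n)}$ in scaled units.

Fix $g>0$, an integer $Q\ne0$, and any $A>0$. The shape of the Skyrmion is set by the reduced problem
\begin{equation}
e_k=\inf_{\mathcal Q(d)=k,\ d\not\equiv\hat z}\mathcal E(d),\qquad\mathcal E=D-A\frac JI .
\label{reduced}
\end{equation}
Since $\mathcal E$ is invariant under dilations, we may impose $I=A$. Let $\mathcal S$ consist of the minimizers with $k=Q$ and $I=A$, multiplied by arbitrary constant phases, and let
\begin{equation}
\Delta(\psi)=\inf_{\phi\in\mathcal S}\|\psi-\phi\|.
\end{equation}
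We will show that $\mathcal S$ is not empty, and that there is an $\eta_0>0$ with the following property. For each $\eta\in(0,\eta_0)$ there are $\beta,\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$:

(i) \emph{Among all fields with $\Delta\le\eta_0$ and $M=2\epsilon A$, the energy attains its minimum, and the set $\mathcal G$ of minimizers lies in $\Delta<\eta$. Each minimizer gives a smooth GP solution}
\begin{equation}
\psi_m(t)=e^{-impt}\psi_m(0),\qquad m=0,\pm1,
\label{precess}
\end{equation}
\emph{with $0<p<\omega$. Its director is defined everywhere and has charge $Q$.}

(ii) \emph{On $\mathcal G$ we have $G<e_Q+\beta$, whereas every field with $\eta\le\Delta\le\eta_0$ and $|\mathcal A-A|\le\beta$ has $G>e_Q+2\beta$.}

(iii) \emph{The set $\mathcal G$ is nonlinearly stable: as the $H^1$ distance of $\psi(0)$ from $\mathcal G$ tends to zero, so does $\sup_t\inf_{\phi\in\mathcal G}\|\psi(t)-\phi\|$.}

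The passage from a limiting problem to local minimizers follows the strategy of Kohn and Sternberg, and the passage from compactness to stability follows Cazenave and Lions~\cite{strategy}. Below, $c$ and $C$ are positive constants independent of $\epsilon$ and $\eta$, and we pass to subsequences without comment.

The starting point is an algebraic identity. Define
\begin{equation}
a=\frac{|\psi_1|+|\psi_{-1}|}{\sqrt2},\quad b=\frac{|\psi_1|-|\psi_{-1}|}{\sqrt2},
\end{equation}
and $h=b-\epsilon a$. Then $|b|\le a$, $|\psi_\perp|^2=a^2+b^2$, and $F_z=2ab$. Since $|F_\perp|^2=2|\psi_1^*\psi_0+\psi_0^*\psi_{-1}|^2$, the quantity $Z=|F_\perp|^2/4-|\psi_0|^2b^2$ is nonnegative, and $|F|^2/4=b^2(\rho-b^2)+Z$. For $0\le f\le1$, define $R\ge0$ by
\begin{equation}
\kappa R=\frac{(\rho-f^2+2gb^2)^2}{4g}+\frac{h^2}{1-\epsilon^2}+Z.
\label{R}
\end{equation}
We take $f=1$ until we come to the trap. Expanding the squares gives
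\begin{align}
\kappa(R-b^4)={}&\frac{(\rho-f^2)^2}{4g}+\frac{|F|^2}4+(1-f^2)b^2\nonumber\\
&+\frac{\epsilon^2|\psi_\perp|^2-\epsilon F_z}{1-\epsilon^2}.
\label{identity}
\end{align}
Hence $G=D+\epsilon^{-4}\int(R-b^4)$ exactly. The only negative term, $-b^4$, is an attraction between magnons.

For small $\epsilon$, every spinor and every $f$ satisfy
\begin{equation}
R-b^4\ge cR-(1+C\epsilon^2)\epsilon^4|\psi_\perp|^4.
\label{pointwise}
\end{equation}
To see this, suppose first that $\rho\le2$ and $h^2\le1/(8\kappa)$. We have
\begin{equation*}
b^4-\epsilon^4a^4=4\epsilon^3a^3h+h^2(6\epsilon^2a^2+4\epsilon ah+h^2).
\end{equation*}
The first term on the right is at most $h^2/(4\kappa)+32\kappa\epsilon^6a^4$, and the second is at most $h^2/(4\kappa)$. This gives Eq.~(\ref{pointwise}) with $c=1/2$. In the remaining case, either $\rho>2$ or $|b|$ is bounded away from zero. Since $|F|^2/4\ge b^4$, the first two terms on the right of Eq.~(\ref{identity}) then add up to at least $c(1+\rho)^2$. The rest is at least $-2\epsilon\rho$, while $R\le C(1+\rho)^2$. So Eq.~(\ref{pointwise}) holds again. Integrating it yields
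\begin{equation}
G\ge D-(1+C\epsilon^2)J+c\,\epsilon^{-4}\int R.
\label{lower}
\end{equation}

This bound is nearly attained by an explicit state. For a unit field $d$, put $s=|d_\perp|^2$ and
\begin{equation}
\psi[d]=\frac{d+i\epsilon\,\hat z\times d}{\sqrt{1+(1+2g)\epsilon^2s}}.
\label{trial}
\end{equation}
Up to the denominator, this is the polar spinor with its $m=\pm1$ amplitudes multiplied by $1\pm\epsilon$. All three terms of Eq.~(\ref{R}) vanish for it. If $I(d)=A$, it follows that
\begin{equation}
G=\mathcal E(d)+O(\epsilon^2),\qquad\mathcal A=A+O(\epsilon^2),
\label{upper}
\end{equation}
and $\|\psi[d]-d\|=O(\epsilon)$.

We now solve the reduced problem. The danger is that a minimizing sequence loses charge through collapse or splitting. To exclude this we show that
\begin{equation}
e_{k\pm1}\le e_k+4\pi,\quad\text{strictly if $e_k$ is attained},
\label{insert}
\end{equation}
by inserting a small Skyrmion. This device is due to Brezis and Coron and has also been applied to chiral magnets~\cite{BC}. Recall the Belavin-Polyakov identity~\cite{BP},
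\begin{equation}
B_\pm\equiv D\mp4\pi\mathcal Q=\frac12\int|\partial_xd\pm d\times\partial_yd|^2.
\label{bog}
\end{equation}
With $\zeta=x+iy$ and an orientation-preserving stereographic coordinate $w$ on the sphere, the density of $B_+$ is $8|\bar\partial w|^2/(1+|w|^2)^2$, where $\bar\partial=\partial/\partial\zeta^*$.

Let $d$ be continuous. Choose an origin, and choose the coordinate so that $w(0)=0$. In a small disk $|\zeta|<r$, replace $w$ by
\begin{equation}
w'=w+\gamma\left(r^2/\zeta-\zeta^*\right),\qquad\gamma\ne0.
\label{bubble}
\end{equation}
The boundary values are unchanged, and the single pole raises the charge by one. Since $|w'-w|\le|\gamma|r^2/|\zeta|$, both $I$ and $J$ change by $O(r^3)$. The change of $B_+$ is at most
\begin{equation}
8\int_{|\zeta|<r}\left[|\bar\partial w-\gamma|^2-\frac{|\bar\partial w|^2}{(1+|w|^2)^2}\right],
\label{gain}
\end{equation}
which tends to zero with $r$. Continuous maps are dense~\cite{maps}, so $e_{k+1}\le e_k+4\pi$.

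Suppose now that $d$ attains $e_k$. It then solves
\begin{equation*}
-\nabla^2d=|\nabla d|^2d+\frac AI\Big(4s-\frac{2J}I\Big)(d_\perp-sd),
\end{equation*}
and is therefore continuous~\cite{regularity}. If $B_+$ were zero, $d$ would also minimize $D$ in its class, so the last term would vanish identically. As $|d_\perp-sd|^2=s(1-s)$, the continuous function $s$ would be constant, which contradicts $0<I<\infty$. We can thus place the origin at an $L^2$ Lebesgue point of $\nabla d$ where $\bar\partial w\ne0$, and take $\gamma=\bar\partial w(0)$. Expression (\ref{gain}) becomes $-8\pi|\gamma|^2r^2+o(r^2)$, which dominates the $O(r^3)$ change of $J/I$. Hence $e_{k+1}<e_k+4\pi$. A reflection of the plane gives the statements for $k-1$, and Eq.~(\ref{insert}) is proved.

The same construction shows that magnons bind to a Skyrmion for every $A>0$. Apply Eq.~(\ref{bubble}) to $d\equiv\hat z$, with $\gamma=r^{-2}$ and $r$ large. The resulting unit-charge texture has $B_+\le8\pi/r^2$, $I\le C\ln r$, and $J\ge c$. Thus $e_1\le4\pi+8\pi/r^2-c/\ln r<4\pi$. Reflection and Eq.~(\ref{insert}) then give
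\begin{equation}
e_Q<4\pi|Q|.
\label{binding}
\end{equation}

Take a minimizing sequence $d_j$ for $e_Q$ with $I=A$. Since $J\le I$, the sequence $d_j-\hat z$ is bounded in $H^1$. By Eqs.~(\ref{bog}) and (\ref{binding}), $K=\lim J(d_j)/A$ is positive. The profile decomposition~\cite{profiles} supplies weak limits of translates of $d_{j\perp}$ whose values of $I$ sum to at most $A$ and whose values of $J$ sum to $KA$. At least one nonzero profile must have $J/I\ge K$. After translations, therefore, $d_j$ converges weakly and almost everywhere to some $d$ with $J(d)/I(d)\ge K$. Let $k$ be its charge. Both $B_+$ and $B_-$ are weakly lower semicontinuous, so $\lim D(d_j)\ge D(d)+4\pi|Q-k|$. Consequently
\begin{equation*}
e_Q\ge\mathcal E(d)+4\pi|Q-k|\ge e_k+4\pi|Q-k|\ge e_Q.
\end{equation*}
Equality holds throughout. Hence $d$ attains $e_k$, and the strict form of Eq.~(\ref{insert}) forces $k=Q$. Equality also gives $D(d_j-d)\to0$ and $J(d)/I(d)=K$. Ladyzhenskaya's inequality gives $J(d_j)\to J(d)$, so $I(d)=A$ and $\|d_j-d\|\to0$. The set $\mathcal S$ is thus nonempty and compact up to translations.

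We fix $\eta_0<\min(1/4,\sqrt A)$ so small that every polar state with $\Delta\le\eta_0$ has charge $Q$. To see that this is possible, let $e^{i\vartheta_j}d_j$ be polar states with $\Delta\to0$. After translations and constant phase changes they converge in $\|\cdot\|$ to a minimizer $d_*$. Their pointwise limit is $e^{i\vartheta}d=d_*+z_0\hat z$ with a complex constant $z_0$. This has unit length and $d_{*z}$ is not constant, so $z_0=0$. Then $e^{i\vartheta}$ is real, hence constant, and $d=d_*$ by our sign convention. Since $D(d_j)\le D(e^{i\vartheta_j}d_j)\to D(d_*)$, the gradients of $d_j$ converge strongly, and $\mathcal Q(d_j)=Q$ for large $j$.

We can now establish the barrier in the full spinor theory. Let $\epsilon_j\to0$, and let $\psi_j$ be any fields with $\Delta(\psi_j)\le\eta_0$. We claim that
\begin{equation}
\mathcal A\to A,\quad\limsup G\le e_Q
\label{hyp}
\end{equation}
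along this sequence together imply
\begin{equation}
\Delta\to0,\qquad\epsilon_j^{-4}\int R\to0.
\label{rigid}
\end{equation}
Indeed, $D$, $I$, and $J$ are bounded, so Eq.~(\ref{lower}) gives $\int R=O(\epsilon_j^4)$. In particular $\int h^2=O(\epsilon_j^4)$, and
\begin{equation}
\mathcal A=\int(a^2+ah/\epsilon)=I+O(\epsilon).
\label{AI}
\end{equation}
By compactness of $\mathcal S$, we may translate and change phases so that $\|\psi_j-d_*\|\le\eta_0+o(1)$ for a fixed minimizer $d_*$. As $\rho\le1+C\sqrt R$, the sequence is locally bounded in $H^1$, and converges weakly and almost everywhere to some $\psi$. Because $R\to0$, the limit is polar, $\psi=e^{i\vartheta}d$. It has $I(d)\le A$ and $\Delta\le\eta_0$, so its charge is $Q$.

The remainder $\chi_j=\psi_j-\psi$ is asymptotically orthogonal to $\psi-d_*$, so $I(\chi_j)\le\eta_0^2+o(1)$. For large $j$, Ladyzhenskaya's inequality gives
\begin{equation}
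J(\chi_j)\le D(\chi_j)/4.
\label{small}
\end{equation}
Up to $o(1)$, both $D$ and $J$ split into the contributions of $\psi$ and $\chi_j$~\cite{BL}. Equation~(\ref{lower}) then yields
\begin{align*}
e_Q\ge{}&\mathcal E(d)+\frac{J(d)}{I(d)}\,[A-I(d)]+\frac12\int|\nabla\vartheta|^2\\
&+\limsup\Big[\frac34D(\chi_j)+c\,\epsilon_j^{-4}\int R\Big].
\end{align*}
The first term is at least $e_Q$ and the others are nonnegative, so they vanish. Thus $\psi\in\mathcal S$ and $I(\psi_j)\to I(\psi)$, which proves Eq.~(\ref{rigid}).

Arguing by contradiction, we obtain for each $\eta$ a $\beta>0$ for which the second half of (ii) holds at all small $\epsilon$. Let $G_{\min}$ be the infimum of $G$ under the constraints in (i). A dilation of the state (\ref{trial}) by a factor $1+O(\epsilon^2)$ makes $\mathcal A=A$. Equation~(\ref{upper}) therefore gives $G_{\min}\le e_Q+O(\epsilon^2)$, which implies the first half of (ii).

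To obtain an exact solution, we must show that no magnetization escapes to infinity at fixed $\epsilon$. It suffices to treat small $\eta$, with $\epsilon$ small depending on $\eta$. Consider any sequence with
\begin{equation}
\Delta(\psi_j)\le\eta_0,\quad\mathcal A(\psi_j)\to A,\quad G(\psi_j)\to G_{\min}.
\label{minseq}
\end{equation}
By the barrier, $\Delta(\psi_j)<\eta$ for large $j$. As before, after translations and phase changes there is a weak limit $\psi$ with $\|\psi-d_*\|\le\eta$, and $\chi_j=\psi_j-\psi$ obeys Eq.~(\ref{small}). Define
\begin{equation*}
\alpha=\lim\int(a_j-a)^2,\qquad\tau=\lim\int(h_j-h)^2,
\end{equation*}
and let $D_\infty=\lim D(\chi_j)$. By the first equality in Eq.~(\ref{AI}), the lost magnetization $\nu=A-\mathcal A(\psi)$ satisfies
\begin{equation}
\nu\ge\alpha-\frac{\sqrt{\alpha\tau}}{\epsilon}\ge\frac\alpha2-\frac{\tau}{2\epsilon^2}.
\label{nu}
\end{equation}
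By Eq.~(\ref{pointwise}), the function $\epsilon^{-4}(R-b^4-ch^2)+2|\psi_\perp|^4$ is nonnegative for some $c>0$. Fatou's lemma for this function, with the splitting of $D$, $J$, and $\int h^2$, gives
\begin{equation}
G_{\min}\ge G(\psi)+D_\infty/2+c\tau/\epsilon^4.
\label{fatou}
\end{equation}

Put $H=G(\psi)-D(\psi)$. Since $D(\psi)\ge D(d_*)-C\eta\ge4\pi|Q|-C\eta$, Eqs.~(\ref{lower}) and (\ref{binding}) give
\begin{equation*}
-C\le H\le e_Q-4\pi|Q|+C(\eta+\epsilon^2)<0.
\end{equation*}
Also $\mathcal A(\psi)=A+O(\eta+\epsilon)$ by Eq.~(\ref{AI}). Now dilate $\psi$ so that areas are multiplied by $A/\mathcal A(\psi)$. This factor is close to one, so by compactness of $\mathcal S$ the dilated field still has $\Delta\le\eta_0$. It has $\mathcal A=A$, and its value of $G$ is $G(\psi)+\nu H/\mathcal A(\psi)$, which cannot be less than $G_{\min}$. With Eqs.~(\ref{nu}) and (\ref{fatou}) we find
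\begin{equation}
\frac{D_\infty}2+\frac{c\tau}{\epsilon^4}\le\frac{\nu H}{\mathcal A(\psi)}\le\frac{C\tau}{\epsilon^2}.
\end{equation}
For small $\epsilon$ this forces $\tau=D_\infty=\nu=0$, and then $\alpha=0$. Hence $I(\psi_j)\to I(\psi)$, $\|\psi_j-\psi\|\to0$, and $\psi\in\mathcal G$.

A minimizer lies strictly inside $\Delta\le\eta_0$, so it is a critical point of $E-pM$ for some multiplier $p$. It is smooth by elliptic regularity and evolves as in Eq.~(\ref{precess}). For any finite-energy solution of that form, the stress tensor
\begin{equation*}
\mathrm{Re}(\partial_i\psi^*\cdot\partial_k\psi)-\delta_{ik}\left(\tfrac12|\nabla\psi|^2+U-pF_z\right)
\end{equation*}
is integrable and divergence free. Its trace therefore integrates to zero, which is Derrick's identity~\cite{Derrick},
\begin{equation}
pM=\int U.
\label{derrick}
\end{equation}
On $\mathcal G$ this gives $0<p=\omega+H/M<\omega$. It also shows why magnetization is needed. For any $q>0$, a solution of the form (\ref{precess}) with $M=0$ has $U\equiv0$, so $\psi_{\pm1}\equiv0$. An unmagnetized Skyrmion, such as that of Ref.~\cite{Choi}, is never stationary in a uniform gas.

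Next we confirm that the minimizers contain no non-polar defects. Let $\epsilon\to0$ along any sequence of minimizers, so that Eq.~(\ref{rigid}) applies. Magnify lengths by $\epsilon^{-2}$ about an arbitrary point. In the new variables $|\nabla^2\psi|\le C(|\psi|+|\psi|^3)$, $D$ is bounded, and $\int R\to0$. Thus $\psi$ is bounded in $H^1$ on a disk of radius two, and by elliptic estimates in $C^1$ on the unit disk. There $R$ is uniformly Lipschitz, so it tends to zero at the center. It follows that $\rho\to1$ and $F\to0$ uniformly on the plane.

Since $|\psi\cdot\psi|^2=\rho^2-|F|^2$, the phase $\vartheta=\frac12\arg(\psi\cdot\psi)$ and the director $d\propto\mathrm{Re}(e^{-i\vartheta}\psi)$ are then defined everywhere. The map $\psi\mapsto e^{i\vartheta}d$ is smooth near the polar manifold, is the identity on it, and satisfies $|d_\perp|\le2|\psi_\perp|$. The proof of Eq.~(\ref{rigid}) showed that the translated minimizers approach an element of $\mathcal S$ both in $\|\cdot\|$ and almost everywhere. By dominated convergence, $\Delta(e^{i\vartheta}d)\to0$ as well. The charge is therefore $Q$ for small $\epsilon$, which completes (i).

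Stability in time now follows from the conservation laws. Let $\psi_j(0)$ approach $\mathcal G$ in $H^1$. The elements of $\mathcal G$ are uniformly bounded, so $G\to G_{\min}$ and $\mathcal A\to A$. Since $\Delta(\psi_j(t))$ is continuous in $t$, the barrier (ii) keeps it below $\eta$ for large $j$ and all $t$. For arbitrary times $t_j$, the fields $\psi_j(t_j)$ then satisfy Eq.~(\ref{minseq}), so they approach $\mathcal G$. This proves (iii).

It is not necessary to prepare an exact minimizer. By Eq.~(\ref{upper}), the state (\ref{trial}) built on a minimizer $d_*$ already lies below the barrier, and it stays within $\eta$ of a charge-$Q$ texture forever. The barrier also confines any continuous dissipative evolution that conserves $M$ and does not increase $E$. Its height is at least $\beta\hbar^2n/m_a$, which does not vanish as $q\to0$.

Finally, we include a harmonic potential $V=c_0nv$, where $v=(x^2+y^2)/L^2$ and the chemical potential is $c_0n$. The magnon gap falls with the density, which would draw magnetization to the edge of the cloud. We offset this by replacing $q$ with $q+\lambda V$ for a fixed $\lambda>g$. For sodium, this means a trap that is stiffer for the $m=\pm1$ atoms by more than about 4\%. \emph{For $\epsilon<\epsilon_0$ and $L>L_0(\epsilon)$, precessing local minimizers with $M=2\epsilon A$ and $\Delta<\eta$ exist, and (ii) and (iii) hold.} Here $\Delta$ is modified as described below, and distances in (iii) are taken in the trap energy norm $\|\psi\|_\Sigma^2=\int[|\nabla\psi|^2+(1+v)\rho]$.

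Let $f>0$ be the scalar ground state, which solves $g\kappa\epsilon^4\nabla^2f=Wf$ with $W=v-1+f^2$. We choose $L_0\ge1/\epsilon$ so large that $1-v-\epsilon^5\le f^2\le1$~\cite{TF}. Up to a constant in $E$, the first term of Eq.~(\ref{U}) is replaced by
\begin{equation*}
\frac{(\rho-f^2)^2}{4g}+\frac{W\rho+\lambda v|\psi_\perp|^2}{2g}.
\end{equation*}
Integration by parts~\cite{LM} absorbs the term $W|\psi_z|^2$ into the kinetic energy, turning $\nabla\psi$ into $\nabla_f\psi=(\nabla\psi_\perp,f\nabla(\psi_z/f))$. We use $\nabla_f\psi$ in place of $\nabla\psi$ in both $D$ and $\Delta$, leaving the reference textures in $\mathcal S$ unchanged. Equation~(\ref{identity}) now gives
\begin{align}
G&=D+\epsilon^{-4}\int(R-b^4+T/\kappa),\nonumber\\
T&=\frac{W+\lambda v}{2g}|\psi_\perp|^2-(1-f^2)b^2\nonumber\\
&\ge\frac{(\lambda-g)v-\kappa\epsilon^5}{2g}|\psi_\perp|^2,
\end{align}
where we used $1-f^2=v-W$ and $b^2\le|\psi_\perp|^2/2$. Thus Eq.~(\ref{lower}) holds with the extra terms $c\epsilon^{-4}\int v|\psi_\perp|^2-C\epsilon I$ on its right side.

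Along a sequence obeying Eq.~(\ref{hyp}), with $L_j>L_0(\epsilon_j)$, we therefore have $\int v|\psi_{j\perp}|^2\to0$. Because $\eta_0<\sqrt A$, a disk of fixed radius around the texture carries a fixed positive part of $I$. Because $|\nabla\sqrt v|=1/L_j\to0$, it follows that $v\to0$ and $f\to1$ locally uniformly around the texture. So $(\psi_{j\perp},\psi_{jz}/f)$ is locally bounded in $H^1$, its limit $\psi$ is polar, and $\nabla_f\psi_j$ converges weakly to $\nabla\psi$. The estimate (\ref{small}) relies only on $\psi_\perp$, whose gradient is unmodified. The remaining steps leading to Eq.~(\ref{rigid}) are then unchanged, and the barrier follows.

For the upper bound, approximate a minimizer of Eq.~(\ref{reduced}) by a map equal to $\hat z$ outside a disk. Form the state (\ref{trial}), dilate it so that $\mathcal A=A$, and multiply $\psi_z$ by $f$. The integrand of $G$ vanishes outside the disk, while $f\to1$ and $v\to0$ inside it as $L\to\infty$. Enlarging $L_0$ if necessary, we obtain $G_{\min}\le e_Q+o(1)$ as $\epsilon\to0$.

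At fixed $\epsilon$ and $L$, a sequence obeying Eq.~(\ref{minseq}) is bounded in $\|\cdot\|_\Sigma$, so it converges strongly in $L^2$ and $L^4$. Its limit has $\mathcal A=A$. The nearby elements of $\mathcal S$ cannot escape to infinity, since their distance from the sequence would then be at least $\sqrt A-o(1)$. The limit thus has $\Delta\le\eta_0$. It is a minimizer by lower semicontinuity, and it lies in $\Delta<\eta$ by the barrier. Convergence of the energies gives convergence in $\|\cdot\|_\Sigma$, and stability follows as before.

These results concern the 2D mean-field theory. They establish stability of the set $\mathcal G$, and do not assert that its members are axially symmetric or unique up to symmetries. The proof also gives no numerical values for $\epsilon_0$, $\beta$, or $L_0$. It does identify the regime to aim for, which is $q\ll c_2n$ with populations obeying $(N_1-N_{-1})/(N_1+N_{-1})\simeq2\epsilon$. The experiment of Ref.~\cite{Choi} had balanced populations, and its bias field and spin healing length correspond to $q>10\,c_2n$.

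In conclusion, we have proved that an antiferromagnetic spin-1 BEC supports 2D Skyrmions of every nonzero charge with an unlimited mean-field lifetime, both in a uniform gas and in a suitable harmonic trap. The decay seen in the first experiment is therefore avoidable within the polar phase. Natural next steps are to compute the range of $q$ over which the barrier survives and to study collisions between the stabilized Skyrmions.

\end{document}
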